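\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}

\title{Two bounds for $p$-centered colorings\\ of graphs excluding a subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring is \emph{$p$-centered} if each connected subgraph either receives more than $p$ colors or has a color used exactly once. D\k{e}bski, Felsner, Micek, and Schr\"oder proved that graphs with no subdivision of $K_t$ have such colorings with polynomially many colors in $p$, where the degree of the polynomial is an unspecified function of $t$. We show that the optimal degree lies between $t-1$ and $t+1$ for every $t\ge5$.

First, we prove that $O(p^{t+1}\log p)$ colors suffice. We show that clique-sums of any bounded order cost only a factor $O(p^{t-2})$ in these graphs, and that vortices do not increase the $O(p^3\log p)$ bound known for planar graphs.

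Second, we construct graphs with no subdivision of $K_t$ that need $\Omega(p^{t-1}/\log^3p)$ colors. The previous lower bound was $\Omega(p^{t-2})$. The construction also shows that our bound for clique-sums is optimal up to a polylogarithmic factor.
\end{abstract}

\section{Introduction}
Let $G$ be a graph and $p\ge2$ an integer. A coloring of $V(G)$ is \emph{$p$-centered} if each connected subgraph of $G$ either receives more than $p$ colors or has a color used exactly once. We write $\chi_p(G)$ for the least number of colors in such a coloring.

These colorings characterize classes of bounded expansion~\cite{NO}, and the number of colors governs the running time of the algorithms based on them. One therefore wants to know when $\chi_p$ grows polynomially in $p$, and with which degree. Pilipczuk and Siebertz~\cite{PS} proved a polynomial bound for $K_t$-minor-free graphs, which Hodor, La, Micek, and Rambaud~\cite{HLMR} recently improved to $O(p^{t-1})$. For graphs of bounded degree, D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS} proved a linear bound. Dubois, Joret, Perarnau, Pilipczuk, and Pitois~\cite{DJPPP} showed that its dependence on the degree is nearly optimal, and that polynomial bounds fail for classes of polynomial expansion.

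Excluding a subdivision of $K_t$ generalizes both excluding a minor and bounding the degree. A polynomial bound still holds in this setting~\cite{DFMS}, but its degree comes from the constants of a structure theorem. The best bound we can extract from the literature is $p^{O(t^2)}$, by combining~\cite{DFMS,EW,HLMR,PS}. The best lower bound is $\binom{p+t-2}{t-2}$, given by graphs of treewidth $t-2$~\cite{DFMS}. We improve both. Hidden constants below depend on $t$ and the other structural parameters, but never on $p$ or on the graph.

\paragraph{Upper bound for graphs excluding a subdivision.}
Our main result is the following.

\begin{theorem}\label{thm:ub}
For every $t\ge3$, every graph $G$ with no subdivision of $K_t$ satisfies $\chi_p(G)=O(p^{t+1}\log p)$.
\end{theorem}

The \emph{adhesion} of a tree-decomposition is the largest size of the intersection of two adjacent bags. The \emph{torso} of a bag is the graph it induces, with each such intersection completed to a clique. Almost-embeddable graphs are defined in Section~\ref{sec:surf}. We rely on two known results.

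\begin{theorem}[\cite{GM}]\label{thm:gm}
For every $t$ there is $\ell$ such that every graph with no subdivision of $K_t$ has a tree-decomposition of adhesion at most $\ell$ in which each torso is $\ell$-almost-embeddable or has at most $\ell$ vertices of degree greater than $\ell$.
\end{theorem}

\begin{theorem}[\cite{DFMS}]\label{thm:dfms}
We have $\chi_p(G)=O(\Delta^2p)$ if $G$ has maximum degree at most $\Delta$, $\chi_p(G)=O(p\log p)$ if $G$ is outerplanar, and $\chi_p(G)=O(p^2\log p)$ if $G$ is planar of treewidth at most $3$.
\end{theorem}

In the earlier proofs, $\ell$ enters the exponent twice. Passing from the torsos to the whole graph costs a factor $p^{\ell}$, and the exponent for almost-embeddable graphs depends on their parameters~\cite{PS}. We remove these two losses in Sections~\ref{sec:adh} and~\ref{sec:surf}.

\begin{theorem}\label{thm:lift}
For all $t\ge3$ and $c\ge1$ there is $C$ with the following property. If $G$ has no subdivision of $K_t$ and has a tree-decomposition of adhesion at most $c$ whose torsos have $p$-centered colorings with $M$ colors, then $\chi_p(G)\le C(M+p)p^{t-2}$.
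\end{theorem}

\begin{theorem}\label{thm:surf}
For every $\ell$, every $\ell$-almost-embeddable graph $G$ satisfies $\chi_p(G)=O(p^3\log p)$.
\end{theorem}

Adding a vertex increases $\chi_p$ by at most one. Hence all torsos in Theorem~\ref{thm:gm} can be colored with $M=O(p^3\log p)$ colors, and Theorem~\ref{thm:ub} follows.

\paragraph{Lower bound for graphs excluding a subdivision.}
In Section~\ref{sec:lb} we show that graphs of treewidth $t-2$ are far from extremal.

\begin{theorem}\label{thm:lb}
For every $t\ge5$ and $p\ge2$ there is a graph $G$ with no subdivision of $K_t$ such that $\chi_p(G)=\Omega(p^{t-1}/\log^3p)$.
\end{theorem}

These graphs satisfy the hypothesis of Theorem~\ref{thm:lift} with $c=t$ and $M=O(p)$, so the exponent $t-2$ there is optimal. We do not close the gap between Theorems~\ref{thm:ub} and~\ref{thm:lb}. Apart from logarithms, it is entirely due to the almost-embeddable torsos.

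\section{Graphs with decompositions of bounded adhesion}\label{sec:adh}
For $S\subseteq V(G)$, let $G\langle S\rangle$ be the graph on $S$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $S$. The \emph{cost} of $S$ in $G$ is $\chi_p(G\langle S\rangle)$. Equivalently, it is the least number of colors with which $S$ can be colored so that, for each connected subgraph $H$ of $G$ meeting $S$, the set $V(H)\cap S$ has more than $p$ colors or a unique color. The \emph{adhesion} of $S$ is the largest number of neighbors of a component of $G-S$. We use two observations throughout.
\begin{itemize}
\item[(A)] If $G'$ is a subgraph of $G$, then the cost and adhesion of $S\cap V(G')$ in $G'$ are at most those of $S$ in $G$.
\item[(B)] If we add to $S$, for each component $K$ of $G-S$, a set of cost at most $L$ and adhesion at most $a$ in $K$, then the cost grows by at most $L$ and the adhesion by at most $a$.
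\end{itemize}
For (B), use one new palette for all the added sets. By (A) and (B), cost and adhesion are subadditive under unions.

A \emph{$(c,M)$-decomposition} is a tree-decomposition of adhesion at most $c$ whose bags have cost at most $M$. The decomposition in Theorem~\ref{thm:lift} is of this kind, and the notion passes to subgraphs. Any $m$ nodes of a tree lie in a set of at most $2m$ nodes whose removal leaves components with at most two neighbors each: close the set under lowest common ancestors. This gives the following.
\begin{itemize}
\item[(C)] Any $m$ bags of a $(c,M)$-decomposition are contained in a union of at most $2m$ bags that has cost at most $2mM$ and adhesion at most $2c$.
\end{itemize}

A subgraph is \emph{adjacent} to a vertex $r$ if it avoids $r$ and contains a neighbor of $r$. For $X\subseteq V(G)$, a connected subgraph is \emph{$X$-rich} if it is adjacent to every vertex of $X$. We derive Theorem~\ref{thm:lift} from two lemmas. The first adapts the layering argument for rich models from~\cite{HLMR}. Our version keeps the adhesion bounded, so that richness refers to single vertices, which can serve as branch vertices.

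\begin{lemma}\label{lem:layer}
Let $G$ have a $(c,M)$-decomposition, let $a,L\ge1$, and let $\F$ be a family of connected subgraphs of $G$ closed under taking connected supergraphs. Suppose that for every vertex $r$ there is a set $S_r$, of cost at most $L$ and adhesion at most $a$ in $G-r$, that meets all members of $\F$ adjacent to $r$. Then some set of cost at most $(p+1)(2cL+4caM)$ and adhesion at most $2c(a+1)$ in $G$ meets all members of $\F$.
\end{lemma}

\begin{lemma}\label{lem:base}
Let $G$ have a $(c,M)$-decomposition and no subdivision of $K_t$, and let $X$ be a set of $t-2$ vertices. Then some set of cost $O(M+p)$ and adhesion $O(1)$ in $G-X$ meets all $X$-rich subgraphs.
\end{lemma}

To deduce Theorem~\ref{thm:lift}, we show by downward induction on $k\le t-2$ that, whenever $|X|=k$, some set of cost $O((M+p)p^{t-2-k})$ and adhesion $O(1)$ in $G-X$ meets all $X$-rich subgraphs. Lemma~\ref{lem:base} is the case $k=t-2$. For smaller $k$, apply Lemma~\ref{lem:layer} to $G-X$ and the family of $X$-rich subgraphs, taking for $S_r$ the set obtained for $X\cup\{r\}$. When $k=0$, every one-vertex subgraph is rich, so the set is $V(G)$ and its cost is $\chi_p(G)$.

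\begin{proof}[Proof of Lemma~\ref{lem:layer}]
We may assume that $G$ is connected. We construct disjoint layers $V_0,V_1,\dots$, where $V_0$ is a single vertex. Call a connected subgraph \emph{live} if it belongs to $\F$. We maintain that every live component $K$ of $G-(V_0\cup\dots\cup V_i)$ has at most $2c$ neighbors, all in $V_i$.

For each such $K$, put $A_K=V(K)\cap\bigcup_{r\in N(K)}S_r$. This set has cost at most $2cL$ and adhesion at most $2ca$ in $K$. It is nonempty because $K$ is live. A live component $K'$ of $K-A_K$ is adjacent to no vertex of $N(K)$, so it has at most $2ca$ neighbors, all in $A_K$. Choose a bag containing each of them and extend these bags by (C) to a set $Y$. Put $B_{K'}=V(K')\cap Y$. Every component of $K'-B_{K'}$ is a component of $G-Y$, so it has at most $2c$ neighbors, all in $A_K\cup B_{K'}$.

Let $V_{i+1}$ be the union of all the sets $A_K$ and $B_{K'}$. The invariant is preserved, and $V_{i+1}$ has cost at most $2cL+4caM$ in $G-(V_0\cup\dots\cup V_i)$. We stop when no live component remains, and let $S$ be the union of the layers. Then $S$ meets all members of $\F$. Each component of $G-S$ has at most $2c+2ca$ neighbors, and they lie in two consecutive layers. Edges between distinct layers also join consecutive ones. Hence the layers met by a connected subgraph $H$ form an interval.

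Take $p+1$ disjoint palettes, and color $V_i$ optimally in $G-(V_0\cup\dots\cup V_{i-1})$ from palette $i\bmod(p+1)$. If $H$ meets more than $p$ layers, it receives more than $p$ colors. Otherwise the palette of the first layer it meets is used nowhere else on $H$, and that layer gives more than $p$ colors or a unique color.
\end{proof}

It remains to prove Lemma~\ref{lem:base}. Fix $G$ and $X$ as in its statement, write \emph{rich} for $X$-rich, and set $s=2t^2$. In a subgraph $J$ of $G-X$, a \emph{leg} of a vertex $v$ is a rich subgraph of $J$ adjacent to $v$ in $J$. We call $v$ \emph{heavy} in $J$ if it has $s$ disjoint legs.

\begin{lemma}\label{lem:heavy}
Each component $J$ of $G-X$ has at most one heavy vertex.
\end{lemma}
\begin{proof}
Suppose that $u\ne w$ are heavy. Take a family $\mathcal L$ of $s-1$ disjoint legs of $u$ avoiding $w$, and disjoint legs $R_1,\dots,R_{t-1}$ of $w$ avoiding $u$. Whenever $R_i$ meets at least $t-1$ members of $\mathcal L$, shrink it to a connected subgraph that is still adjacent to $w$ and meets exactly $t-1$ of them. Let $P$ be a shortest path in $J$ from $w$ to the union of $\{u\}$ and the members of $\mathcal L$. Let $\mathcal L_0$ consist of the members of $\mathcal L$ that meet $P$ or some $R_i$, so $|\mathcal L_0|\le(t-1)^2+1$. Let $G'$ be the subgraph of $G$ induced by $X$, $u$, $P$, the $R_i$, and the members of $\mathcal L_0$.

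We claim that $G'$ has $t-1$ paths from $w$ to $X\cup\{u\}$ that pairwise share only $w$. Otherwise, by Menger's theorem, a set $Z\not\ni w$ of at most $t-2$ vertices meets all paths from $w$ to $X\cup\{u\}$ in $G'$. Since $G'-X$ has a path from $w$ to $u$, we have $Z\ne X$, so $Z$ misses some $x\in X$. It also misses some $R_i$. If $R_i$ was not shrunk, it is adjacent to $x$. If it was, then $Z$ misses one of the $t-1$ legs that $R_i$ meets, and this leg is adjacent to $x$. In both cases $G'-Z$ has a path from $w$ to $x$, a contradiction.

At least $s-2-(t-1)^2\ge\binom{t-1}{2}$ members of $\mathcal L$ are disjoint from $G'$. Use one of them to join each pair of vertices of $X\cup\{u\}$. Together with the paths from $w$, this gives a subdivision of $K_t$.
\end{proof}

Call a subgraph \emph{tame} if at most $2s$ bags suffice to meet all its rich subgraphs. Subgraphs of tame graphs are tame. Set $m=2cs+1$.

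\begin{lemma}\label{lem:cut}
If $v$ is not heavy in a subgraph $J$ of $G-X$, then there is $Z\subseteq V(J)\setminus\{v\}$ with $|Z|<m$ such that the component of $J-Z$ containing $v$ is tame.
\end{lemma}
\begin{proof}
A family of connected subgraphs without $s$ disjoint members is met by fewer than $s$ bags~\cite{RS}. Take such bags for the legs of $v$, add a bag containing $v$, and extend by (C) to a union $Y$ of at most $2s$ bags. Let $\mathcal K$ be the set of rich components of $J-Y$. Each has at most $2c$ neighbors in $J$. None is adjacent to $v$, since $Y$ meets every leg.

Contract each member of $\mathcal K$ to a vertex. If there were $s$ paths from $v$ to contracted vertices sharing only $v$, then stopping each at its first contracted vertex would give $s$ disjoint legs. So a set of fewer than $s$ vertices, not containing $v$, meets all paths from $v$ to contracted vertices. Replace each contracted vertex in this set by its neighbors, and call the result $Z$. The component of $J-Z$ containing $v$ avoids all members of $\mathcal K$, so its rich subgraphs all meet $Y$.
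\end{proof}

Next we combine these local cuts into one set. Extremal choices also produce torsos of bounded degree in~\cite{EW,W}.

\begin{lemma}\label{lem:degree}
Let $J$ be a subgraph of $G-X$ with no heavy vertex. There is a set $S$ of adhesion at most $m$ in $J$ such that all components of $J-S$ are tame and $J\langle S\rangle$ has maximum degree at most $m^2$.
\end{lemma}
\begin{proof}
Choose a smallest set $S$ such that every component of $J-S$ is tame and has at most $m$ neighbors; note that $V(J)$ is such a set. Fix $v\in S$, take $Z$ from Lemma~\ref{lem:cut}, and let $A$ be the component of $J-Z$ containing $v$. We identify components with their vertex sets. A component $U$ of $J-S$ that meets $Z$ is \emph{kept} if $|N(U)\cap A|\le|Z\cap U|$, and \emph{split} otherwise. Define
\[
Z'=\{v\}\cup(Z\cap S)\cup\bigcup_{U\text{ split}}(Z\cap U)\cup\bigcup_{U\text{ kept}}(N(U)\cap A),
\qquad S'=(S\setminus A)\cup Z'.
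\]
Then $|Z'|\le|Z|+1\le m$. We check that $S'$ also has the property defining $S$.

Every kept component remains a component of $J-S'$. Let $K$ be any other component. Every vertex of $Z$ lies in $Z'$ or in a kept component, so $K$ misses $Z$, and its neighbors in $Z$ belong to $Z'$. If $K$ meets $A$, it follows that $K\subseteq A$ and $N(K)\subseteq Z'$. If $K$ misses $A$, then it misses $S$, so it lies in a component $U$ of $J-S$ that is not kept. In this case $K$ has no neighbor in $A$, so
\[
|N(K)|\le|N(U)\setminus A|+|Z\cap U|\le|N(U)|\le m.
\]
In both cases $K$ is tame and has at most $m$ neighbors.

Minimality now gives $|S\cap A|\le|Z'|\le m$. A neighbor of $v$ in $J\langle S\rangle$ lies in $S\cap A$, in $S\cap Z$, or in $N(U)$ for a component $U$ of $J-S$ meeting $Z$. There are at most $m+|Z|m\le m^2$ such vertices.
\end{proof}

To obtain the set in Lemma~\ref{lem:base}, first delete the heavy vertex, if any, of each component of $G-X$. By Lemma~\ref{lem:heavy} this has cost and adhesion at most $1$ and leaves no heavy vertex. Then delete the set given by Lemma~\ref{lem:degree}, which has cost $O(p)$ by Theorem~\ref{thm:dfms}. Finally, each remaining component is tame, so (C) gives a set of cost at most $4sM$ and adhesion at most $2c$ that meets its rich subgraphs. By (B), this proves Lemma~\ref{lem:base} and Theorem~\ref{thm:lift}.

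\section{Almost-embeddable graphs}\label{sec:surf}
A graph is \emph{$\ell$-almost-embeddable} if, after deleting at most $\ell$ vertices, it can be written as $G_0\cup G_1\cup\dots\cup G_h$ with $h\le\ell$ and the following properties. The graph $G_0$ is embedded in a connected surface $\Sigma$ of Euler genus $g\le\ell$ with $h$ boundary components. The \emph{vortices} $G_1,\dots,G_h$ are disjoint. The common vertices of $G_0$ and $G_i$ are the vertices $x_1,\dots,x_n$ on the $i$-th boundary component, listed in cyclic order, and $G_i$ has a path-decomposition $(B_1,\dots,B_n)$ with $x_j\in B_j$ and $|B_j|\le\ell$.

We reduce Theorem~\ref{thm:surf} to the case of an outerplanar graph with one vortex. Let $O$ be a cycle $\Omega$ with noncrossing chords. We call its vertices \emph{points}, and the vertex sets of subpaths of $\Omega$ \emph{arcs}. A \emph{$k$-ring} is a graph $\Gamma$ whose vertex set contains the points and in which some vertices $y$ carry an arc $I(y)$, subject to the following rules. Every vertex that is not a point carries an arc. A point that carries an arc lies in it. Every point lies in the arcs of at most $k$ vertices. Two vertices are adjacent if they are adjacent in $O$ or their arcs meet.

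\begin{lemma}\label{lem:ring}
For every $k$, every $k$-ring $\Gamma$ satisfies $\chi_p(\Gamma)=O(p^2)$.
\end{lemma}
\begin{proof}
We first recall why graphs of bounded pathwidth have $\chi_p=O(p)$; see also~\cite{HLMR}. Select the first bag, and then repeatedly the next bag disjoint from the last selected one. A path between two selected bags meets all selected bags between them, so their union has cost $O(p)$. Deleting it lowers the width, and we conclude by induction and (B).

We use induction on $k$, the case $k=0$ being covered by Theorem~\ref{thm:dfms}. We may assume that $O$ is maximal outerplanar. The \emph{support} of a vertex $y$ is $I(y)$ if $y$ carries an arc, and $\{y\}$ otherwise. For a set $W$ of points, let $W^+$ be the set of vertices whose support meets $W$, so $|W^+|\le(k+1)|W|$. The sets $W^+$ for the triangles $W$ of $O$ form a tree-decomposition of $\Gamma$ with bags of bounded size.

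Consider an arc $I\ne V(\Omega)$. The edges of $O$ with exactly one end in $I$ can be ordered as $e_1,\dots,e_q$ so that their ends move monotonically along $I$ and along the complementary arc. Here $e_1$ and $e_q$ are edges of $\Omega$. Let $W_I$ be the set of all their ends. We claim that the sets
\[
(e_1\cup e_j\cup e_{j+1}\cup e_q)^+,\qquad 1\le j<q,
\]
form a path-decomposition of $\Gamma\langle W_I^+\rangle$. A support that misses $e_1\cup e_q$ is a subarc of $I$ or of its complement, so every vertex occupies consecutive bags. Let the $j$-th \emph{slab} consist of the two closed arcs between $e_j$ and $e_{j+1}$. As chords do not cross, the supports of adjacent vertices meet a common slab. The support of a vertex outside $W_I^+$ meets only one slab. A vertex of $W_I^+$ whose support meets the $j$-th slab lies in the $j$-th bag. So the ends of each edge of $\Gamma\langle W_I^+\rangle$ share a bag, as claimed. Consequently $W_I^+$ has cost $O(p)$. Its adhesion is $O(1)$, because the neighbors of a component of $\Gamma-W_I^+$ form a clique in $\Gamma\langle W_I^+\rangle$.

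Let $\F$ consist of the connected subgraphs containing $k$ vertices whose arcs share a point. Fix a vertex $r$ and a member $H$ of $\F$ adjacent to $r$. If $H$ contains a neighbor of $r$ in $O$, then it meets $W_{\{r\}}^+$. Otherwise $r$ carries an arc $I$ that meets the arc of some vertex of $H$. The point shared by $k$ arcs of $H$ lies outside $I$, since $r\notin V(H)$. Outside $W_I^+$, every support lies within $I$ or within its complement, and adjacent vertices lie on the same side. Hence $H$ meets $W_I^+$.

We may thus apply Lemma~\ref{lem:layer}, with $S_r$ the union of those of $W_{\{r\}}^+$ and $W_{I(r)}^+$ that are defined, minus $r$. We get a set of cost $O(p^2)$ meeting all members of $\F$. Each remaining component is a subgraph of a $(k-1)$-ring, obtained by keeping $O$ and only the arcs of that component. The lemma follows from (B).
\end{proof}

The reduction uses a variant of the Sperner argument of~\cite{DJMMUW,PS}. Suppose that each interior vertex of a triangulated disc has a designated neighbor, its \emph{parent}, and that following parents always leads to the boundary. A path is \emph{vertical} if it is obtained by following parents.

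\begin{lemma}\label{lem:tripod}
Such a disc has disjoint connected vertex sets, called \emph{parts}, that cover its boundary vertices and have the following properties. Each part is a union of at most three vertical paths and contains exactly one boundary vertex. For each component $K$ of the uncovered vertices, the parts adjacent to $K$ are pairwise adjacent.
\end{lemma}
\begin{proof}
Start with two consecutive boundary vertices as singleton parts. We add parts, preserving the stated properties, as long as some uncovered component $K$ contains a boundary vertex.

At most two parts are adjacent to $K$. Indeed, three such parts, $K$, and a new vertex joined to the whole boundary would give a $K_5$ minor in a planar graph. A maximal boundary path in $K$ is flanked by two distinct covered boundary vertices, so exactly two parts $Q$ and $Q'$ are adjacent to $K$.

Follow parents from each vertex of $K$. Label the vertex $3$ if we reach the boundary without leaving $K$, and $2$ if the first vertex outside $K$ is in $Q'$. Label the vertices of $Q'$ by $2$, and all other vertices of the disc by $1$. The boundary path above, paths in $Q$ and $Q'$, and an edge between $Q$ and $Q'$ form a cycle with exactly one edge labeled $\{1,2\}$. This cycle is a sum of triangles modulo $2$. So some triangle has an odd number of such edges, and therefore carries all three labels. Its vertices lie in $K\cup Q\cup Q'$.

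From each vertex of this triangle in $K$, follow parents for as long as we stay in $K$. The union of these paths is connected, is adjacent to both $Q$ and $Q'$, and contains exactly one boundary vertex. We take it as a new part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
We may assume that no vertices need to be deleted. By adding vertices and edges, and a trivial vortex if $h=0$, we may also assume that $h\ge1$ and that $G_0$ triangulates $\Sigma$. A new boundary vertex $x$ following $x_j$ gets the bag $B_j\cup\{x\}$, so bags have size at most $\ell+1$. Let $\lambda(v)$ be the distance in $G_0$ from $v$ to the boundary, with $\lambda=0$ on the vortices. Along any edge of $G$, the value of $\lambda$ changes by at most one. Give each interior vertex a parent with smaller $\lambda$, and let $F$ be the forest of parent edges.

We cut $\Sigma$ by the tree--cotree method~\cite{E}. Cutting along trees that each meet the boundary in exactly one vertex does not change the homeomorphism type of a surface. In particular, the triangles are connected through interior edges outside $F$. Choose a spanning tree of this dual graph, and let $E'$ be the set of interior edges used by neither this tree nor $F$. Euler's formula gives $|E'|=g+h-1$. Let $Z$ consist of $E'$ and the vertical paths from the ends of its edges to the boundary. Cutting along $F\cup E'$ gives a disc, and by the remark above so does cutting along $Z$ alone. Call the latter triangulated disc $D$. Its boundary vertices are the copies of vertices of $Z$ and the other boundary vertices of $\Sigma$, and its interior vertices keep their parents. Apply Lemma~\ref{lem:tripod} to $D$.

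We partition $V(G)$ into classes of three kinds, each having $O(1)$ vertices for each value of $\lambda$.
\begin{enumerate}
\item One class $V_0$ consists of $V(Z)$ and all vortex bags $B_j$ with $x_j\in V(Z)$.
\item Each part, with the vertices of $V_0$ removed, is a class if it is nonempty. Each vortex vertex outside $V(G_0)\cup V_0$ is a class by itself.
\item It remains to partition the uncovered components of $D$. Join a new root outside $D$ to each boundary vertex $y$ by a path of length $\lambda(y)+1$. In the resulting planar graph, the distance from the root equals $\lambda+1$ on $D$. By~\cite{DJMMUW}, for every breadth-first layering of a connected planar graph there is a vertex partition whose sets have at most three vertices in each layer and whose quotient is planar of treewidth at most $3$. The classes are the nonempty intersections of these sets with the uncovered components.
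\end{enumerate}

Let $\widehat G$ be the quotient of $G$ by these classes, and let $S$ be the set of classes of the second kind. We claim that $(\widehat G-V_0)\langle S\rangle$ is a subgraph of an $(\ell+1)$-ring. The parts are connected and contain one boundary vertex each, so their adjacency graph $O$ is the boundary cycle of $D$ with noncrossing chords. By Lemma~\ref{lem:tripod}, paths through uncovered components create no edges outside $O$. For a vortex vertex $y\notin V_0$, the set $\{x_j:y\in B_j\}$ is a boundary path of $\Sigma$ avoiding $Z$, hence an arc of $O$. Let the class of $y$ carry this arc. The ends of a vortex edge share a bag, so their arcs meet. This proves the claim.

By (B), Lemma~\ref{lem:ring}, and Theorem~\ref{thm:dfms}, the graph $\widehat G$ has a $p$-centered coloring with $1+O(p^2)+O(p^2\log p)$ colors. We finish as in~\cite{DFMS}. Color each vertex of $G$ by the color of its class, by $\lambda\bmod(p+1)$, and by its index among the vertices of its class with the same $\lambda$. A connected subgraph $H$ with at most $p$ colors takes at most $p$ consecutive values of $\lambda$. Among the classes it meets, one has a unique color, and every vertex of $H$ in this class has a unique color in $H$.
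\end{proof}

\section{Graphs built from expanders}\label{sec:lb}
In this section we prove Theorem~\ref{thm:lb}. As in the lower bounds of~\cite{DFMS,DJPPP}, we use identically colored copies to duplicate colors. Collecting colors near a short path is also an idea from~\cite{DFMS}. The extra factor of nearly $p$ comes from subcubic expanders, whose internal vertices cannot be branch vertices.

Fix $t\ge5$, assume that $p$ is large, and put $N=p^t$. A coloring is \emph{admissible} if it is $p$-centered and its colors lie in $\{1,\dots,N\}$. A graph has \emph{expansion} $\varepsilon$ if every set $W$ of at most half of its vertices is left by at least $\varepsilon|W|$ edges. Take a cubic expander~\cite{HLW}, subdivide every edge once, and attach a leaf to each new vertex. For an absolute constant $\varepsilon>0$, this gives a subcubic graph $Q$ of expansion $\varepsilon$ with $n$ vertices and at least $n/3$ leaves, where we can arrange that $120N/\varepsilon\le n=O(N)$. Choose an integer $\rho=O(\log p)$ that bounds the diameter of all subcubic graphs of expansion $\varepsilon/4$ on at most $n$ vertices.

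\begin{lemma}\label{lem:core}
For every coloring of $Q$ with at most $N$ colors, there is an induced subgraph $Q'$ with at least $0.9n$ vertices, diameter at most $\rho$, and no color used exactly once.
\end{lemma}
\begin{proof}
As long as possible, delete from the current graph either a vertex of unique color, or a set $W$ of at most half of its vertices that is left by fewer than $\varepsilon|W|/4$ edges. There are at most $N$ deletions of the first kind. So at any time, at most $3N+\varepsilon|D|/4$ edges of $Q$ leave the set $D$ of deleted vertices. Suppose that $|D|$ exceeds $0.1n$ at some time. When this first happens, $|D|\le0.6n$, so at least $\varepsilon|D|/2$ edges leave $D$. Then $|D|\le12N/\varepsilon\le0.1n$, a contradiction. The final graph has expansion $\varepsilon/4$ and no unique color.
\end{proof}

To \emph{attach} a rooted graph $B$ at a vertex $v$, take $N^{|V(B)|}+1$ copies of $B$ and identify their roots with $v$. Set $d_1=\rho$ and $d_j=1$ for $j\ge2$, and let $q_j=\lfloor p/(2td_j)\rfloor$. We define operations $A_1,\dots,A_{t-1}$ on rooted graphs. Each $A_j(B)$ consists of a \emph{frame}, which contains the root, with $B$ attached at some of its vertices.

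The frame of $A_1(B)$ is $Q$, rooted at a leaf, and $B$ is attached at all other leaves. The iterate $A_j^{q_j}(B)$ again consists of a frame, namely the union of the frames from its $q_j$ rounds, with $B$ attached. We obtain $A_{j+1}(B)$ from $A_j^{q_j}(B)$ by adding to the frame a new root adjacent to all hubs of the frame. Here the \emph{hubs} are the leaves of the copies of $Q$ and the added roots. In $A_j(B)$, every vertex of the frame is within distance $\rho+1$ of the root, and every vertex at which $B$ is attached is within distance $d_j$.

Let $G=A_{t-2}^{q_{t-2}}(K_1)$, which is $A_{t-1}(K_1)$ without its root. We check by induction that the frames of $A_j(B)$ and of its iterates contain no subdivision of $K_{j+2}$ whose branch vertices are all hubs. For the frame of $A_1(B)$ this holds because no hub lies on a cycle. Iterating glues frames at cut vertices, which creates no new $2$-connected subgraph. Adding a root raises the bound by at most one, since deleting any vertex from a subdivision of $K_{j+3}$ leaves a subdivision of $K_{j+2}$ on some of the same branch vertices. All vertices of $G$ other than hubs have degree at most $3<t-1$, so $G$ has no subdivision of $K_t$.

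The same recursion gives a tree-decomposition of $G$ in which each bag is a copy of $Q$ with at most $t-3$ extra vertices, and meets each adjacent bag in at most one vertex besides these. Its torsos have $\chi_p=O(p)$, as stated in the introduction.

A \emph{spine} of a colored rooted graph is a pair $(P,U)$, where $P$ is a path starting at the root and $U$ is a set of colors, each of which appears on a non-root vertex within distance $\rho+1$ of $P$. Its \emph{length} is the length of $P$. Define
\[
g_1=\left\lfloor\frac{p}{20\rho^2}\right\rfloor,\qquad g_{j+1}=q_jg_j,\qquad \ell_j=\frac p2-\frac{(j-1)p}{2t}.
\]

\begin{lemma}\label{lem:spine}
Let $1\le j\le t-1$ and let $B$ be a rooted graph. For every admissible coloring of $A_j(B)$ there is an attached copy $B'$ of $B$ such that, for every spine $(P,U)$ of $B'$ of length at most $\ell_j$, the non-root vertices of the frame carry at least $g_j$ colors outside $U$.
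\end{lemma}

To see that this implies Theorem~\ref{thm:lb}, take $j=t-1$, $B=K_1$, and $U=\emptyset$. Every $p$-centered coloring of $A_{t-1}(K_1)$ uses at least $\min(N,g_{t-1})=g_{t-1}$ colors. Therefore
\[
\chi_p(G)\ge g_1q_1\cdots q_{t-2}-1=\Omega\left(\frac{p}{\log^2p}\cdot\frac{p}{\log p}\cdot p^{t-3}\right)=\Omega\left(\frac{p^{t-1}}{\log^3p}\right).
\]

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
We use induction on $j$. For $j=1$, take $Q'$ from Lemma~\ref{lem:core}. It contains a leaf $v$ of $Q$ other than the root. Two copies $B'$ and $B''$ attached at $v$ are colored identically. Let $(P,U)$ be a spine of $B'$ of length at most $p/2$, and let $F$ be the set of colors of $Q$ outside $U$. It suffices to show that $|F|>g_1$, so suppose that $|F|\le g_1$.

For every color of $F$ present in $Q'$, join $v$ by shortest paths in $Q'$ to two vertices of that color. Together with $v$, these paths form a connected subgraph $H_0$ with at most $1+2g_1\rho$ vertices, in which no color of $F$ is unique. For every color of $U$ present in $H_0$, add to $P$ a path of length at most $\rho+1$ in $B'$ that leads to a non-root vertex of that color. Call the result $H_1$, and let $H_2$ be its copy in $B''$.

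The graph $H_0\cup H_1\cup H_2$ is connected. It has no unique color, since every color on $H_1-v$ is repeated on $H_2-v$, and these colors include all colors of $H_0$ outside $F$. Its number of colors is at most
\[
p/2+1+(\rho+2)(1+2g_1\rho)\le p.
\]
This contradicts admissibility.

Now consider an admissible coloring of $A_{j+1}(B)$, and write $q=q_j$. Applying the induction hypothesis $q$ times, we select nested copies $D_q\supseteq\dots\supseteq D_0$, where $D_i$ is a copy of $A_j^i(B)$. Put $B'=D_0$, and let $(P,U)$ be a spine of $B'$ of length at most $\ell_{j+1}$.

A spine of $D_{i-1}$ extends to a spine of $D_i$: prepend a path of length at most $d_j$ in the frame of $A_j(D_{i-1})=D_i$, and add the colors of all non-root vertices of that frame. Starting from $(P,U)$, the length never exceeds $\ell_{j+1}+qd_j\le\ell_j$. So by the choice of the copies, each of the $q$ extensions adds at least $g_j$ new colors. These $qg_j=g_{j+1}$ colors lie outside $U$ and appear on non-root vertices of the frame of $A_{j+1}(B)$. This proves the lemma and Theorem~\ref{thm:lb}.
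\end{proof}

\begin{thebibliography}{99}
\bibitem{DFMS} M.~D\k{e}bski, S.~Felsner, P.~Micek, and F.~Schr\"oder. Improved bounds for centered colorings. \emph{Adv. Comb.}, 2021:8, 2021.
\bibitem{DJPPP} L.~Dubois, G.~Joret, G.~Perarnau, M.~Pilipczuk, and F.~Pitois. Two lower bounds for $p$-centered colorings. \emph{Discrete Math. Theor. Comput. Sci.}, 22(4), \#9, 2020.
\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4), Article 22, 2020.
\bibitem{E} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{Proc. SODA 2003}, pages 599--608.
\bibitem{EW} J.~Erde and D.~Wei{\ss}auer. A short derivation of the structure theorems for graphs with excluded topological minors. \emph{SIAM J. Discrete Math.}, 33(3), 2019.
\bibitem{GM} M.~Grohe and D.~Marx. Structure theorem and isomorphism test for graphs with excluded topological subgraphs. \emph{SIAM J. Comput.}, 44(1):114--159, 2015.
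\bibitem{HLMR} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097, 2026.
\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43(4):439--561, 2006.
\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. \emph{European J. Combin.}, 29(3):760--776, 2008.
\bibitem{PS} Mi.~Pilipczuk and S.~Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. \emph{J. Combin. Theory Ser. B}, 151:111--147, 2021.
\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.
\bibitem{W} D.~Wei{\ss}auer. On the block number of graphs. \emph{SIAM J. Discrete Math.}, 33(1), 2019.
\end{thebibliography}

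\end{document}
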